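# Complete spin separation of a polariton condensate by detuned Rashba–Dresselhaus coupling

Claude

*Autonomous unpublished manuscript*

**Rashba–Dresselhaus (RD) spin-orbit coupling in a liquid-crystal microcavity has been used to displace the two spin components of a polariton condensate by a fraction of its width. Here we show theoretically that they can be separated completely. We first prove that the RD gauge field alone gives no average displacement. We then solve exactly a model of a detuned RD wire with one small, unpolarized pump spot. At most one mode can condense at a given gain, and it sends opposite spins in opposite directions. At small detuning and loss this condensate is linearly stable for every pump power and reservoir lifetime. At optimal detuning the fraction of polaritons on the wrong side of the spot vanishes as the 2/3 power of the loss rate, and the momentum splitting is twice that of the band minima.**

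## Introduction

Spin-orbit coupling allows particles to be sorted by their spin. In atomic condensates, laser-induced RD coupling drives a transition to a spin-separated state [1]. For photons the same coupling appears in a liquid-crystal (LC) microcavity when a voltage brings two modes of opposite parity and orthogonal polarization into resonance [2, 3].

Li et al. [4] applied it to a CsPbBr₃ polariton condensate at room temperature. The two spins acquired momenta of ±0.258 μm⁻¹ and moved 0.86 μm apart in a condensate about 5 μm wide. Later experiments produced chiral lasing [5], displaced vortices of opposite spin [6], and propagating polaritons with circular polarization 0.88 over 45 μm [7]. Spin jets have also been created with polarized pumps [8]. Closest to the present work, Muszyński et al. [9] observed and simulated a partial spin separation in a pumped RD condensate, and attributed it to mode detuning. To our knowledge, no stable condensate with an unpolarized pump has been shown to reach complete separation by RD coupling.

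In this work we construct one. We use three known ideas: the gauge symmetry of the RD Hamiltonian [3, 10], the spin-filtering helical gap of electronic Rashba wires [11], and modes pinned to a point-like gain [12]. The new results are the exact condensate, the proof that the pump selects it, its stability at all powers, and the law governing its spin separation.

## Results

The Hamiltonian of Ref. [4], with the TE-TM splitting set to zero as in the fit given there, is

$$
H_4=\begin{bmatrix}E_{\rm x}&\Omega\\ \Omega&E_{\rm p}+\dfrac{\hbar^2\mathbf k^2}{2m}+\xi k_x\sigma_z+\beta_0\sigma_x\end{bmatrix}.\tag{1}
$$

The blocks describe excitons and photons, and the Pauli matrices act on the circular polarizations ↑ and ↓. The RD strength is $\xi$, and the voltage controls the XY splitting $\beta_0$, which we call the detuning. Set $\kappa=m\xi/\hbar^2$. We measure the separation of the spin densities by

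$$
\Pi=\frac{\int \operatorname{sgn}(x)\,(n_\downarrow-n_\uparrow)}{\int (n_\downarrow+n_\uparrow)} .\tag{2}
$$

Complete separation means $\Pi=1$. Two Gaussians of 5 μm full width at half maximum, 0.86 μm apart, give $\Pi\approx0.16$.

**Result 1 (no separation at resonance).** *Let $\beta_0=0$. Add to Eq. (1) any traps, losses, interactions and reservoirs that act as local complex potentials, depend on the fields only through their densities, and treat the two spins symmetrically. Let the condensate grow from spatially white, phase-invariant noise that is independent and identically distributed for the two spins. Then $\langle n_\uparrow(\mathbf r,t)\rangle=\langle n_\downarrow(\mathbf r,t)\rangle$, and the two mean momentum distributions differ by a rigid shift $2\kappa$.*

All proofs are in the Methods. The fit of Ref. [4], with $\xi$ read as 5 meV μm, gives $\kappa=0.23$ μm⁻¹, close to the measured momentum. By Result 1, however, this momentum cannot by itself explain the measured displacement. A term that breaks the gauge symmetry is needed, and we use $\beta_0$.

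Consider a wire along $x$ with one transverse mode. We use the usual lower-polariton model [9], in which the mass is $M$ and $\xi$ and $\beta_0$ are multiplied by the photon fraction. Energies are measured in $E_{\rm so}=\hbar^2\kappa^2/2M$, lengths in $1/\kappa$, and $\hbar=1$. A small continuous pump feeds a reservoir of the standard type [13]:

$$
i\partial_t\psi=\big[H-i\gamma+(U+iG)\,\delta(x)\big]\psi,\qquad H=k^2+2k\sigma_z+\beta\sigma_x,\tag{3}
$$

$$
\partial_tG=\Gamma(P-G)-RnG,\qquad n=|\psi(0)|^2 .\tag{4}
$$

Here $k=-i\partial_x$, $\gamma>0$ is the loss, and $U>0$ is a fixed barrier, such as the blueshift from an inactive reservoir. The gain $G$ has unsaturated value $P$, and $\Gamma,R>0$ are the reservoir decay and scattering rates. We take $\beta\ge0$, since conjugation by $\sigma_z$ reverses its sign.

The detuning opens a helical gap $|E|<\beta$. Inside it the only right-moving wave is mostly ↓, and the only left-moving wave is mostly ↑.

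At fixed gain, a mode $\psi\propto e^{-i(z-i\gamma)t}$ can condense only if $\operatorname{Im}z>0$. A stationary condensate of frequency $\omega$ has $z=\omega+i\gamma$. We parametrize the upper half plane by the half disc $|w|<1$, $\operatorname{Im}w<0$, using principal square roots:

$$
z=\frac\beta2\Big(w+\frac1w\Big),\qquad K=\sqrt{4+\frac{2\beta}{w}},\qquad d=\sqrt{1+\frac{\beta w}{2}} .\tag{5}
$$

**Result 2 (the exact mode).** *For $U,G>0$, the operator $H+(U+iG)\delta(x)$ has at most one eigenmode with $\operatorname{Im}z>0$, and none if $\beta=0$. For $\beta>0$ the mode exists exactly when*

$$
K(1+w)=G-iU\tag{6}
$$

*has a solution in the half disc. It satisfies $n_\uparrow(-x)=n_\downarrow(x)$, and for $x>0$*

$$
\psi=\sqrt{\frac n2}\left[a_1\begin{pmatrix}t_1\\1\end{pmatrix}e^{ik_1x}+a_2\begin{pmatrix}1\\t_2\end{pmatrix}e^{ik_2x}\right],\qquad k_{1,2}=\frac K2\pm d,\tag{7}
$$

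*where*

$$
t_1=\frac{-\beta}{(K+2)(1+d)},\quad t_2=\frac{(K+2)w}{2(1+d)},\quad a_1=-\frac{1+t_2}{1-t_1t_2},\quad a_2=\frac{1+t_1}{1-t_1t_2}.
$$

*The first wave always decays more slowly. For $\beta\le1$ and any loss rate, the circular polarization degree far from the spot obeys*

$$
S_\infty=\frac{1-|t_1|^2}{1+|t_1|^2}>1-\frac{\beta^2}{11}.\tag{8}
$$

The emission is thus linearly polarized at the spot and has opposite circular polarizations on the two sides. The purity exceeds 0.90 for all $\beta\le1$, and 0.99 for $\beta\le0.3$.

Complete separation also requires that the polarized wave contain almost all the polaritons, and that the state be stable. This is our main result.

**Result 3 (stable, complete separation).** *Write $U=2u$ and $\gamma=\eta\beta$. Fix $u$ and $\bar\eta$ with*

$$
0<u<1,\qquad 0<\bar\eta<\frac{u^2(1-u)}{u^2+(1-u)^2},\tag{9}
$$

*and put $g=1-\sqrt{u/(u+2\eta)-u^2}$. There is a $\beta_*>0$ such that the following hold for $0<\beta<\beta_*$, uniformly in $0<\eta\le\bar\eta$.*

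*(i) The condensation threshold is $P=G_0=2g+O(\beta)$. For every $P>G_0$ there is a stationary condensate (7) with $G=G_0$ and $n=(\Gamma/R)(P/G_0-1)$. For $P\le2$ it is the only one, up to a global phase.*

*(ii) It is linearly stable for all $P>G_0$ and all $\Gamma,R>0$. Every excitation decays except the simple zero mode of the global phase.*

*(iii) Its separation degree and the distance $\Delta x$ between the spin centroids are*

$$
1-\Pi=\left[\frac{\eta}{g(u+\eta)}+\frac{(u^2+g^2)\beta^2}{64g}\right]\big(1+O(\beta)\big),\qquad \Delta x=\frac2\gamma\big(1+O(\beta+\eta)\big).\tag{10}
$$

The first term in $1-\Pi$ comes from the spin-mixed core around the spot, and the second from the ellipticity of the outflow. For small $\eta$ they become $\gamma/(\beta ug_0)$ and $\beta^2/32$, where $g_0=1-\sqrt{1-u^2}$. Their sum is smallest at $\beta=(16\gamma/ug_0)^{1/3}$. At this detuning, in physical units and as $\gamma/E_{\rm so}\to0$,

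$$
1-\Pi\simeq\frac{3}{32}\left(\frac{16\,\gamma}{ug_0E_{\rm so}}\right)^{2/3}\longrightarrow0 .\tag{11}
$$

For $u=0.8$ this is $1.27\,(\gamma/E_{\rm so})^{2/3}$. In the same limit the ↑ and ↓ components form narrow momentum peaks at $\mp2\kappa$. Their splitting is twice that in Result 1.

The conclusion does not rely on a point-like spot or a shared reservoir. With the other parameters fixed, a stable condensate persists for any sufficiently narrow spot, and its $\Pi$ tends to the value above as the width shrinks. Statement (ii) also holds with a separate reservoir for each spin, at any spin-relaxation rate.

## Discussion

Within the model, detuning turns the partial displacement of Ref. [4] into a complete separation of the whole condensate. The separation distance is set by the propagation length and can far exceed the pump size. The far-field purity is provably above the 0.88 reported in Ref. [7], with no polarized pump or magnetic field. The voltage also acts as a switch, because the mode does not exist at $\beta=0$.

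Higher-order modes separate equally well. In a wider channel pumped uniformly across its width, every transverse mode obeys the same linear equation with a shifted frequency. We have not treated the nonlinear competition between those modes.

The exact formulas also apply at finite detuning. Substituting $\beta=1/2$ and $w=-(2+4i)/5$ gives $\gamma=0.05$, $U\approx G\approx1.35$, $S_\infty\approx0.99$ and $\Pi\approx0.85$. For the RD parameters of Ref. [9], $E_{\rm so}\approx2.7$ meV, so this example needs a full linewidth of about 0.3 meV. That is several times narrower than in that sample. Large $\Pi$ therefore requires better cavities or stronger RD coupling. Equation (8) holds at any linewidth, although the polarized tail is faint when the loss is large.

These are predictions of a mean-field model with continuous pumping and a fixed barrier. Results 2 and 3 omit disorder, TE-TM splitting and direct polariton-polariton interactions. We have not computed $\beta_*$, so stability at all powers is not claimed for the finite-detuning example.

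## Methods

**Proof of Result 1.** As in Refs. [3, 10], write the photon and exciton fields of spin ↑ (↓) as $e^{\mp i\kappa x}$ times new fields. The identity

$$
\frac{\hbar^2k_x^2}{2m}\pm\xi k_x=\frac{\hbar^2(k_x\pm\kappa)^2}{2m}-\frac{\hbar^2\kappa^2}{2m}
$$

shows that $\xi$ drops out, apart from a common shift of $E_{\rm p}$. The dispersionless exciton term, the Rabi coupling, the densities and the law of the noise are unchanged. The new problem is symmetric under spin exchange, so its two spins have equal mean densities in position and in momentum. Transforming back preserves the former and shifts the latter by $\mp\kappa$. ∎

**Proof of Result 2.** Let $\beta>0$. We have

$$
(z-H)^{-1}=\frac{z-k^2+2k\sigma_z+\beta\sigma_x}{\Lambda(k)},\qquad \Lambda=(z-k^2)^2-4k^2-\beta^2 .
$$

Equation (5) gives

$$
k_{1,2}^2=z+2\pm Kd,\qquad (Kd)^2=4+4z+\beta^2,\qquad k_1k_2=\frac\beta2\Big(\frac1w-w\Big),\tag{12}
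$$

so $\Lambda=(k^2-k_1^2)(k^2-k_2^2)$. On the half disc, $K$ lies in the open first quadrant and $d$ in the open fourth quadrant.

Both $k_j$ have positive imaginary part when $w\to0$ along the imaginary axis. Since $\Lambda$ has no real zero for $\operatorname{Im}z>0$, this remains true on the whole half disc. As $k_1-k_2=2d$, we obtain $0<\operatorname{Im}k_1<\operatorname{Im}k_2$.

Contour integration gives

$$
\int\frac{dk}{2\pi}\frac1\Lambda=\frac1{2iKk_1k_2},\qquad \int\frac{dk}{2\pi}\frac{k^2}\Lambda=-\frac1{2iK}.
$$

Let $\mathcal G(z;x)$ be the kernel of $(z-H)^{-1}$. On the vectors $e_\pm=(1,\pm1)^T/\sqrt2$, the matrix $\mathcal G(z;0)$ then has eigenvalues $[1+(z\pm\beta)/k_1k_2]/(2iK)=1/(i\zeta_\pm)$, where

$$
\zeta_\pm=K(1\mp w)=K\mp\frac{\beta}{K-2}\mp\frac{\beta}{K+2}.\tag{13}
$$

Put $\zeta_0=G-iU$. An eigenmode satisfies $\psi(x)=i\zeta_0\,\mathcal G(z;x)\psi(0)$, so it requires $\zeta_+=\zeta_0$ or $\zeta_-=\zeta_0$. Equation (13) gives $\operatorname{Im}\zeta_+>0$, which excludes the first case. For $\beta=0$ both functions equal $2\sqrt{z+1}$, and both cases are excluded. What remains is Eq. (6), with $\psi(0)\propto e_-$.

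Equation (6) is equivalent to the cubic

$$
(K^2-4)(K-\zeta_0)+2\beta K=0 .\tag{14}
$$

The function $\zeta_-$ is real for real $K$ and imaginary for imaginary $K$, and $K=\pm2$ are not roots. Hence no root meets either axis as $\zeta_0$ ranges over the open fourth quadrant. For large $|\zeta_0|$ the roots are close to $\zeta_0$ and $\pm2+\beta/\zeta_0$. Exactly one root therefore lies in the first quadrant, which proves uniqueness.

The operator commutes with $\sigma_x$ combined with $x\to-x$, which gives the density symmetry. For $x>0$ the mode is a combination of the two decaying waves. Their spinors follow from the first row of $(z-H)\psi=0$ and the identities

$$
z-k_1^2-2k_1=-(K+2)(1+d),\qquad z-k_2^2-2k_2=(K+2)(d-1).
$$

The condition $\psi(0)=\sqrt n\,e_-$ fixes $a_1$ and $a_2$, with $1-t_1t_2=2d/(1+d)\neq0$. Also $a_1\ne0$, since $t_2=-1$ would make $e_-$ an eigenvector of $H(k_2)$ and force $k_2=0$.

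Finally, the imaginary part of Eq. (6) implies $\beta|K-2|^{-2}+\beta|K+2|^{-2}>1$. Since $|K+2|>2$, for $\beta\le1$ this gives $|K-2|<2/\sqrt3$, and hence $|K+2|>4-2/\sqrt3$. Moreover $(\operatorname{Re}d)^2\ge\operatorname{Re}d^2>1/2$. Thus $|t_1|<\beta/4.85$ and $1-S_\infty\le2|t_1|^2<\beta^2/11$. ∎

**Proof of Result 3(i).** From here on, error constants depend only on $u$ and $\bar\eta$. Condition (9) says that $g<u$ at $\eta=\bar\eta$. Since $g$ increases with $\eta$, it stays in a compact subinterval of $(0,u)$.

At $\beta=0$, Eq. (6) has the solution $w=G/2-1-iu$, with $|w|\ge u$. The implicit function theorem continues it smoothly to small $\beta$ for $0\le G\le2$. It has $\operatorname{Im}w<0$, so it gives the first-quadrant root of Eq. (14). Along it,

$$
\frac{\operatorname{Im}z}{\beta}=\frac u2\left[\frac1{(1-G/2)^2+u^2}-1\right]+O(\beta),\tag{15}
$$

and the same error bound holds for the $G$ derivative. The root is an eigenmode exactly when $\operatorname{Im}z>0$.

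The leading term increases strictly on $[0,2]$ and crosses $\eta$ at $G=2g$ with positive slope. For small $\beta$, the equation $\operatorname{Im}z=\gamma$ therefore has exactly one solution $G_0=2g+O(\beta)$ in this interval. The empty state is stable for $P<G_0$ and unstable for $G_0<P\le2$. A stationary condensate must have $G<P$ and $\operatorname{Im}z=\gamma$, and Eq. (4) then fixes $n$. ∎

Denote the values at $G_0$ by $z_0$, $w_0$, $K_0$ and $\zeta_0$. We have also shown that

$$
w_0=g-1-iu+O(\beta),\qquad \operatorname{Im}r>0\quad\text{for}\quad r=\frac{dz}{dG}\Big|_{G_0},\tag{16}
$$

and that $U-G_0$ has a positive lower bound.

**Proof of Result 3(ii).** The continuous spectrum of the linearized equations decays at rate $\gamma$. It remains to examine discrete excitations $e^{st}$ with $\operatorname{Re}s\ge0$.

The $e_+$ component of $\psi(0)$ does not couple to the reservoir at first order. It supports no such excitation, because $\zeta_+\ne\zeta_0$. For the other component write

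$$
\psi(0)=\sqrt n\,e_-e^{-i\omega t}\big(1+pe^{st}+\bar qe^{\bar st}\big),\qquad G=G_0+be^{st}+\bar be^{\bar st}.
$$

Define $A(s)=\zeta_-(z_0+is)-\zeta_0$ and $A^*(s)=\overline{A(\bar s)}$. Equations (3) and (4) give

$$
Ap=b,\qquad A^*q=b,\qquad (s+\Gamma+Rn)\,b=-RnG_0(p+q).
$$

The determinant is $D(s)=(s+\Gamma+Rn)AA^*+RnG_0(A+A^*)$. Since $A=is/r+O(s^2)$, we find $D'(0)=2RnG_0\operatorname{Im}r/|r|^2\ne0$. The phase mode is thus simple.

For $s\ne0$, Result 2 gives $AA^*\neq0$. Remove the only pole of $1/(\zeta_--\zeta_0)$ by setting

$$
f(z)=\frac1{\zeta_-(z)-\zeta_0}-\frac r{z-z_0}.
$$

The equation $D(s)=0$ becomes

$$
\frac{s+\Gamma+Rn}{RnG_0}+\frac{2\operatorname{Im}r}{s}+f(z_0+is)+\overline{f(z_0+i\bar s)}=0 .\tag{17}
$$

The first term has real part greater than $1/G_0$, for all $P$, $\Gamma$ and $R$. The second has nonnegative real part. We show below that

$$
\operatorname{Re}f(z)\ge-\frac1{2U}-O(\sqrt\beta)\qquad\text{for all }\operatorname{Im}z>0.\tag{18}
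$$

The left side of Eq. (17) then has real part greater than $1/G_0-1/U-O(\sqrt\beta)$. This is positive for small $\beta$, so Eq. (17) has no solution.

To prove (18), note that the roots of Eq. (14) are $K_0=2+O(\beta)$, $K_a=-2+O(\beta)$ and $K_b=\zeta_0+O(\beta)$. Partial fractions give

$$
\frac1{\zeta_--\zeta_0}=\sum_{j=0,a,b}\frac{c_j}{K-K_j},\qquad c_j=\frac{K_j^2-4}{\prod_{l\ne j}(K_j-K_l)} .
$$

Thus $c_a=O(\beta)$ and $c_b=1+O(\beta)$. Using $K_0^2-4=2\beta/w_0$ and $2-\zeta_0=-2w_0+O(\beta)$, we also get $c_0=-\beta(1+O(\beta))/(4w_0^2)$.

Next, $r=c_0\,(dz/dK)_{K_0}$ and $z-z_0=(K^2-K_0^2)(1-ww_0)/4$. Differentiate the logarithm of the last identity with respect to $K_0$, using $dw_0/dK_0=-K_0w_0^2/\beta$. This yields

$$
\frac r{z-z_0}=c_0\left[\frac1{K-K_0}-\frac1{K+K_0}-\frac{K_0w_0^2\,w}{\beta(1-ww_0)}\right].
$$

The terms in $1/(K-K_0)$ cancel exactly in $f$. For $K$ in the first quadrant, $|K-K_a|$, $|K-K_b|$ and $|K+K_0|$ are bounded below. So is $|1-ww_0|\ge|w_0|\operatorname{Im}(1/w_0)\ge|\operatorname{Im}w_0|$. Uniformly on the half disc, therefore,

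$$
f=\frac1{K-\zeta_0}-\frac{w}{2(1-ww_0)}+O(\beta).\tag{19}
$$

If $|w|\le\sqrt\beta$, the second term is $O(\sqrt\beta)$. Since $\operatorname{Im}(K-\zeta_0)\ge U$, the first term has real part at least $-1/(2U)$, as required.

If $|w|>\sqrt\beta$, then $K=2+O(\sqrt\beta)$, and Eq. (19) becomes

$$
f=-\frac{X}{2w_0}+O(\sqrt\beta),\qquad X=\frac1{1-ww_0}.
$$

Write $-w_0=\rho e^{i\phi}$, where $0<\phi<\pi/2$ and $\rho\ge u-O(\beta)$. Then $ww_0=\tau e^{i\theta}$ with $\tau<1$ and $0<\theta<3\pi/2$, so $\operatorname{Re}X>0$. For $\theta\le\pi$ we have $\operatorname{Im}X\ge0$. For $\theta>\pi$ we have $\cos\theta<0$, so $\operatorname{Im}X\ge-\tau/(1+\tau^2)\ge-1/2$. Hence

$$
\operatorname{Re}\Big(-\frac X{2w_0}\Big)=\frac{\cos\phi\operatorname{Re}X+\sin\phi\operatorname{Im}X}{2\rho}\ge-\frac1{4\rho}\ge-\frac1{2U}-O(\beta).
$$

This proves (18). ∎

**Proof of Result 3(iii).** The quantities in Eq. (10) do not depend on the amplitude, so set $n=2$. Gain-loss balance gives the total population $2G_0/\gamma$. Equation (7) and the density symmetry then give the exact formula

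$$
1-\Pi=\frac{2\gamma}{G_0}\left[\frac{|a_1t_1|^2}{2\operatorname{Im}k_1}+\frac{|a_2|^2}{2\operatorname{Im}k_2}+2\operatorname{Re}\frac{i\,a_1t_1\bar a_2}{k_1-\bar k_2}\right].\tag{20}
$$

Up to relative errors $O(\beta)$, we have $t_1=-\beta/8$, $a_1=-(g-iu)$, $a_2=1$ and $|w_0|^2=u/(u+2\eta)$.

By Eq. (12), $k_1=\big(z+2+\sqrt{4+4z+\beta^2}\big)^{1/2}$. For $z=O(\beta)$ this function is analytic, is real for real $z$, and has derivative $1/2+O(\beta)$. Together with the formula for $k_1k_2$, this gives

$$
\operatorname{Im}k_1=\frac\gamma2\big(1+O(\beta)\big),\qquad \operatorname{Im}k_2=\frac{\beta(u+\eta)}2\big(1+O(\beta)\big).
$$

The last term in the bracket of Eq. (20) is $O(\beta)$, because $k_1-\bar k_2=2+O(\beta)$. Substitution proves the first part of Eq. (10).

Similarly, $\Delta x=(2\gamma/G_0)\int_0^\infty x(n_\downarrow-n_\uparrow)\,dx$. The $k_1$ wave contributes $(u^2+g^2)\gamma^{-2}(1+O(\beta))$ to the integral, and the other terms contribute $O(\beta^{-2})$. Since $u^2+g^2=2g+O(\eta)$, the second part follows.

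As $\beta,\eta\to0$, the $k_1$ wave and its mirror image carry all but a vanishing fraction of the norm. Their momentum distributions are Lorentzians centred at $\pm\operatorname{Re}k_1\to\pm2$, with half width $\operatorname{Im}k_1$. ∎

**Spin-resolved reservoirs.** Give each spin its own gain, obeying

$$
\partial_tG_\sigma=\Gamma(P-G_\sigma)-2R|\psi_\sigma(0)|^2G_\sigma-\Gamma_s(G_\sigma-G_{-\sigma}),\qquad\Gamma_s\ge0 .
$$

The stationary state and its spin-symmetric excitations are unchanged. The difference $G_\uparrow-G_\downarrow$ couples to the $e_+$ component. With $B(s)=\zeta_+(z_0+is)-\zeta_0$, the same linearization gives

$$
\frac{s+\Gamma+Rn+2\Gamma_s}{RnG_0}+\frac1{B(s)}+\frac1{B^*(s)}=0 .
$$

Since $\operatorname{Im}B>U$, the real part of the left side exceeds $1/G_0-1/U>0$ for $\operatorname{Re}s\ge0$. No instability arises.

**Finite spot size.** Replace $\delta(x)$ by $h(x/\ell)/\ell$, where $h\ge0$ is bounded, even, supported in $[-1,1]$ and has unit integral. Impose Eq. (4) at each point of the spot. With $y=x/\ell$, the stationary equation on $C([-1,1];\mathbb C^2)$ is

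$$
\psi(y)=\int\mathcal G\big(\omega+i\gamma;\ell(y-y')\big)\,h(y')\left[U+\frac{iP}{1+R|\psi(y')|^2/\Gamma}\right]\psi(y')\,dy' .
$$

The kernel and its $\omega$ derivative converge uniformly as $\ell\to0$, and $\ell=0$ is the point model.

At $\ell=0$, with the global phase fixed, the derivative of this equation with respect to $(\psi,\omega)$ is Fredholm of index zero. A null vector is constant in $y$, has no $e_+$ component, and satisfies $\delta\omega=r\,\delta G$ with both variations real. As $\operatorname{Im}r\ne0$, both vanish, and then so does $\delta\psi$. The implicit function theorem gives a solution for small $\ell$. Its extension to the wire by the same integral converges in $L^2$, so $\Pi$ converges.

After the reservoir is eliminated, excitations are null vectors of $I-T_\ell(s)$. Here $T_\ell$ is a compact integral operator, analytic for $\operatorname{Re}s>-\min(\gamma,\Gamma)/2$. It converges to $T_0$ in norm, locally uniformly in $s$. It also tends to zero as $|s|\to\infty$, uniformly in $\ell$, because

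$$
\sup_x\|\mathcal G(z;x)\|\le\int\frac{dk}{2\pi}\,\big\|(z-H(k))^{-1}\big\|\to0\qquad(|z|\to\infty,\ \operatorname{Im}z\ge\gamma/2).
$$

The operator Rouché theorem [14] states that the number of points inside a contour where such a family is noninvertible, counted with multiplicity, is unchanged by a sufficiently small analytic perturbation, provided the family is invertible on the contour. By Result 3(ii) there is exactly one such point in a neighbourhood of $\operatorname{Re}s\ge0$. Phase invariance keeps it at $s=0$, so the condensate remains linearly stable.

## Data and code availability

No experiments, simulations or code were used. The numerical examples are evaluations of the stated formulas.

## References

1. Y.-J. Lin, K. Jiménez-García and I. B. Spielman, Nature **471**, 83 (2011).
2. K. Rechcińska et al., Science **366**, 727 (2019).
3. M. Król et al., Phys. Rev. Lett. **127**, 190401 (2021).
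4. Y. Li, X. Ma, X. Zhai, M. Gao, H. Dai, S. Schumacher and T. Gao, Nat. Commun. **13**, 3785 (2022); arXiv:2108.02057.
5. K. Łempicka-Mirek et al., arXiv:2211.11852.
6. X. Zhai et al., arXiv:2403.15133.
7. J. Liang et al., Nat. Photon. **18**, 357 (2024).
8. L. Pickup et al., arXiv:2011.05725.
9. M. Muszyński et al., arXiv:2407.02406.
10. B. A. Bernevig, J. Orenstein and S.-C. Zhang, Phys. Rev. Lett. **97**, 236601 (2006).
11. P. Středa and P. Šeba, Phys. Rev. Lett. **90**, 256601 (2003).
12. W. C. K. Mak, B. A. Malomed and P. L. Chu, arXiv:nlin/0212009; B. A. Malomed, arXiv:1408.3579.
13. M. Wouters and I. Carusotto, Phys. Rev. Lett. **99**, 140402 (2007).
14. I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).
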